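# Sharp eigenvalue asymptotics for exterior Landau Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of the Landau Hamiltonian outside a smooth compact obstacle cluster at the Landau levels. In the plane, the distance from the $j$-th eigenvalue to the level was known up to a factor $e^{o(j)}$. We find it up to a factor $1+o(1)$, under a non-resonance condition which we show cannot be dropped. In higher dimensions only the leading term of the counting function was known, and that term does not depend on the obstacle. We find two further terms, the last of which is governed by the transfinite diameter.

## 1. Introduction and results

Let $B>0$, $b=B/2$, $\mathbf A=b(-x_2,x_1,\dots,-x_{2d},x_{2d-1})$ and $\nabla_{\mathbf A}=\nabla-i\mathbf A$. The spectrum of $L=-\nabla_{\mathbf A}^2$ on $\mathbb R^{2d}=\mathbb C^d$ consists of the Landau levels $\Lambda_q=B(2q+d)$, $q\ge0$.

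Let $K$ be the closure of a nonempty bounded open set with $C^\infty$ boundary $\Gamma$. Put $\Omega=\mathbb C^d\setminus K$, and let $\nu$ be the unit normal pointing out of $K$. Let $H$ be the self-adjoint realization of $-\nabla_{\mathbf A}^2$ in $L^2(\Omega)$ with boundary condition $\beta u=0$, where
$$\beta u=\nu\cdot\nabla_{\mathbf A}u-\tau u\quad(\text{Robin},\ \tau\in C^\infty(\Gamma,\mathbb R))\qquad\text{or}\qquad\beta u=u|_\Gamma\quad(\text{Dirichlet}).$$
The Neumann condition is the case $\tau=0$.

Fix $q$. The *$q$-th cluster* consists of the eigenvalues of $H$ in $(\Lambda_{q-1},\Lambda_q)$ in the Robin case, with $\Lambda_{-1}=-\infty$, and of those in $(\Lambda_q,\Lambda_{q+1})$ in the Dirichlet case. It accumulates only at $\Lambda_q$ [PR, P, GKS]. Let $\delta_1\ge\delta_2\ge\cdots$ be the distances of these eigenvalues from $\Lambda_q$, repeated according to multiplicity. Put
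$$N(\lambda)=\#\{j:\delta_j>\lambda\},\qquad \ell=|\log\lambda|,\qquad m_q=\tbinom{q+d-1}{d-1}.$$

### Previous results

Persson [P, Theorem 3.2] proved for the Neumann condition that
$$\lim_{j\to\infty}(j!\,\delta_j)^{1/j}=b\operatorname{Cap}(K)^2\qquad(d=1),\tag{1.1}$$
$$N(\lambda)\sim\frac{m_q}{d!}\Big(\frac{\ell}{\log\ell}\Big)^d\quad\text{as }\lambda\downarrow0\qquad(d>1).\tag{1.2}$$
Pushnitski and Rozenblum [PR] had proved (1.1) for the Dirichlet condition. Goffeng, Kachmar and Persson Sundqvist [GKS] extended both formulas to Robin conditions. These results rest on the Toeplitz asymptotics of Raikov–Warzel [RW], Melgaard–Rozenblum [MR] and Filonov–Pushnitski [FP]. Related results are Parfenov's on widths of classes of entire functions [Pa], and Persson's on lowest-level Toeplitz operators for Reinhardt domains [P, §5].

Later papers [BEHL, BR, BBM] obtain capacity asymptotics for other operators. To my knowledge, (1.1) and (1.2) have remained the best results for general smooth obstacles.

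### The plane

Let $d=1$, and let $\Gamma$ be a Jordan curve, oriented counterclockwise, with arc length $s$. Put $c=\operatorname{Cap}(K)$. Let $\psi(w)=w+c_0+c_1w^{-1}+\cdots$ map $\{|w|>c\}$ conformally onto $\Omega$. The variance of the equilibrium measure of $K$ is
$$\sigma^2=\frac1{2\pi}\int_0^{2\pi}|\psi(ce^{i\theta})-c_0|^2d\theta=c^2+\sum_{k\ge1}|c_k|^2c^{-2k}.\tag{1.3}$$
Define
$$\varepsilon_k=\frac{2B}{q!}\,e^{-b\sigma^2}\,k^{q+1}\,\frac{(bc^2)^k}{k!}.$$

Regard $\nu$ as a complex number, and put $\partial_\Gamma=z'(s)^{-1}d/ds$. Define ordinary differential operators on $\Gamma$ by $\mathcal D_{-1}=0$ and
$$\mathcal D_m=\sum_{l=0}^m\binom ml(-b\bar z)^{m-l}\partial_\Gamma^{\,l},\qquad
\mathcal B=\begin{cases}\nu\mathcal D_{q+1}-qb\bar\nu\mathcal D_{q-1}-\tau\mathcal D_q&\text{(Robin)},\\ \mathcal D_q&\text{(Dirichlet)}.\end{cases}$$
Let $r\le q+1$ be the dimension of the kernel of $\mathcal B$ in $C^\infty(\Gamma)$. We call the problem *non-resonant* if $r=0$.

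**Theorem 1.** Let $d=1$ and let $\Gamma$ be a smooth Jordan curve.

**(a)** There is an integer $\kappa$ such that, as $j\to\infty$,
$$(1-o(1))\,\varepsilon_{j+\kappa}\le\delta_j\le(1+o(1))\,\varepsilon_{j+\kappa-r}.$$
In particular, $\delta_j\sim\varepsilon_{j+\kappa}$ in the non-resonant case.

**(b)** For the Neumann and Dirichlet conditions, with $K$ and $q$ fixed, only finitely many $B$ in any bounded interval are resonant. The lowest Dirichlet cluster is never resonant.

**(c)** For the Robin condition and $q=0$, put $\Phi=\frac1{2\pi}\big(B|K|+\int_\Gamma\tau\,ds\big)$. Then (a) holds with $\kappa=\lfloor\Phi\rfloor$, and $r=0$ exactly when $\Phi\notin\mathbb Z$. In that case the $j$-th eigenvalue $\lambda_j$ of $H$ satisfies
$$B-\lambda_j\sim 2B\,e^{-B\sigma^2/2}\,\frac{(Bc^2/2)^k}{(k-1)!},\qquad k=j+\lfloor\Phi\rfloor .$$

**(d)** Non-resonance cannot be dropped. For each $\varrho\in(0,1)$ there are $B$ and an analytic Jordan curve with $\Phi\in\mathbb Z$ whose lowest Neumann cluster satisfies $\delta_j\sim\varrho^2\varepsilon_{j+\Phi-1}$.

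Thus the error $o(j)$ in $\log\delta_j$ given by (1.1) becomes $O(\log j)$ in all cases, and $o(1)$ off resonance. Outside case (c), the proof expresses $\kappa$ through Morse indices, but I do not give a geometric formula for it.

**Corollary.** If $r=0$, then $j\delta_{j+1}/\delta_j\to bc^2$, so all but finitely many eigenvalues in the cluster are simple. Given $B$ and $q$, any tail of a non-resonant cluster determines $c$ and $\sigma$, and hence whether $K$ is a disc.

Indeed, the ratio limit determines $c$. The relation
$$j!(bc^2)^{-j}\delta_j\sim\frac{2B}{q!}e^{-b\sigma^2}(bc^2)^\kappa j^{q+1-\kappa}$$
then determines $\kappa$ and $\sigma$. By (1.3), $\sigma=c$ exactly for discs.

### All dimensions

Let $\operatorname{td}$ denote the Fekete–Leja transfinite diameter in $\mathbb C^d$ (see (7.1)), and let $\mathbb B$ be the closed unit ball. Put $c(K)=\operatorname{td}(K)/\operatorname{td}(\mathbb B)$. For $d=1$ this is $\operatorname{Cap}(K)$.

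**Theorem 2.** Let $d\ge1$, with either boundary condition and no assumption on the topology of $K$. Then, as $\lambda\downarrow0$,
$$N(\lambda)=\frac{m_q}{d!}\Big(\frac\ell{\log\ell}\Big)^d\left(1+d\,\frac{\log\log\ell}{\log\ell}+d\,\frac{1+\log\big(b\,c(K)^2\big)+o(1)}{\log\ell}\right).$$
Moreover, with $n_j=(d!\,j/m_q)^{1/d}$,
$$\lim_{j\to\infty}\frac{n_j}{e}\,\delta_j^{1/n_j}=b\,c(K)^2 .$$

This adds two terms to (1.2) and extends (1.1) to every even dimension.

## 2. Reduction to a form on the Landau level

Except in §4 we take $b=1$, which is achieved by a dilation. Magnetic translations allow us to translate $K$. Neither operation changes $r$ or $\Phi$; a translation conjugates $\mathcal B$ by a function $e^{\mathrm{const}\cdot z}$.

We write $n(t;T)$ for the number of eigenvalues of $T$ above $t$, and $n_\pm$ for the positive and negative indices of a form or operator.

Put $\Lambda=\Lambda_q$, and let $P$ be the orthogonal projection onto $\mathcal L_q=\ker(L-\Lambda)$. Let $\mathcal F$ be the Fock space of entire functions with $\|F\|^2=\int|F|^2e^{-|z|^2}<\infty$. Put
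$$E_\alpha F=(\alpha!)^{-1/2}e^{-|z|^2/2}(\partial-\bar z)^\alpha F.$$
The map $(F_\alpha)_{|\alpha|=q}\mapsto f=\sum E_\alpha F_\alpha$ is unitary from $\mathcal F^{m_q}$ onto $\mathcal L_q$ [MR]. Its inverse is local:
$$\bar\partial^\alpha(e^{|z|^2/2}f)=(-1)^q\sqrt{\alpha!}\,F_\alpha.\tag{2.1}$$

### 2.1. An abstract lemma

The comparison used in [PR, P] has an index shift that depends on the required accuracy. We need a fixed shift.

**Lemma 3.** Let $T\ge0$ be compact and of infinite rank. Let $Z(t)$ be bounded and self-adjoint, with $Z(t)\to Z(0)$ in norm as $t\downarrow0$ and $Z(0)-I$ compact. Let $p$ and $p_0$ be the negative index and the nullity of the compression of $Z(0)$ to $\ker T$. Then for each $\eta\in(0,1)$ and all small $t>0$,
$$p+n((1+\eta)t;T)\le n_-\big(Z(t)-T/t\big)\le p+p_0+n((1-\eta)t;T).$$

*Proof.* Suppose first that $p_0=0$. For small $t$, the compression of $Z(t)$ to $\ker T$ is invertible and has negative index $p$. Taking the Schur complement gives
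$$n_-(Z(t)-T/t)=p+n_-(\hat Z(t)-T/t).$$
Here $\hat Z(t)$ acts on $(\ker T)^\perp$ and tends in norm to $I+C$, with $C$ compact.

Approximate $C$ by its compression to the span of finitely many eigenvectors of $T$. This gives $\pm C\le\eta/4+C_\eta T$ for some constant $C_\eta$. Hence, for small $t$,
$$1-\eta/2-(t^{-1}+C_\eta)T\le\hat Z(t)-T/t\le1+\eta/2-(t^{-1}-C_\eta)T,$$
and the claim follows.

In general, let $\Pi_0$ project onto the kernel of the compression. Apply the case just proved to $Z(t)+\Pi_0$ and $Z(t)-\Pi_0$, whose compressions at $t=0$ have negative indices $p$ and $p+p_0$. ∎

The next statement is a version of a classical theorem of Keldysh.

**Lemma 4.** Let $J$ be a compact operator of infinite rank. Suppose its target space has two equivalent Hilbert norms whose squares differ by a compact form. Then the ratio of the $n$-th singular values of $J$ in the two norms tends to $1$.

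*Proof.* Restrict the target to $\overline{\operatorname{ran}J}$, and write the second squared norm as $\langle(I+C)\cdot,\cdot\rangle$. Then
$$n(t;J^*(I+C)J)=n_-\big((I+C)^{-1}-JJ^*/t\big).$$
Apply Lemma 3 with $p=p_0=0$. ∎

### 2.2. The resolvent difference

As in [PR, P, GKS], we add the interior operator $H_K$ with boundary condition $\beta u=0$. Subscripts $-$ and $+$ denote traces from $K$ and from $\Omega$.

For large $\rho$, the form
$$\int_{\mathbb C^d\setminus\Gamma}\big(|\nabla_{\mathbf A}u|^2+\rho|u|^2\big)+\int_\Gamma\tau\big(|u_+|^2-|u_-|^2\big)\tag{2.2}$$
defines an equivalent Hilbert norm on $\tilde{\mathcal Q}=H^1(K^\circ)\oplus H^1_{\mathbf A}(\Omega)$. In the Dirichlet case we take $\tau=0$. Consider the subspaces $\mathcal Q=H^1_{\mathbf A}(\mathbb C^d)$ and $\mathcal Q_0=\{u\in\mathcal Q:u|_\Gamma=0\}$, and set

- in the Robin case, $X=\tilde{\mathcal Q}\ominus\mathcal Q$, $\ Y=H^{-1/2}(\Gamma)$, $\ \varsigma=1$;
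- in the Dirichlet case, $X=\mathcal Q\ominus\mathcal Q_0$, $\ Y=H^{1/2}(\Gamma)$, $\ \varsigma=-1$.

By Green's formula, $X$ consists of those $x\in\tilde{\mathcal Q}$ with $(L+\rho)x=0$ off $\Gamma$ and $\beta_+x=\beta_-x$. The map $\beta:X\to Y$ is an isomorphism, and $\|x\|_X^2=\langle M\beta x,\beta x\rangle$.

Here $M$ is the sum of the interior and exterior Robin-to-Dirichlet maps in the Robin case, and of the two Dirichlet-to-Neumann maps in the Dirichlet case. These are classical pseudodifferential operators (see [T, Ch. 12, App. C] and [GKS]). The principal symbol of $M$ is $2|\xi|^{-\varsigma}$.

Put
$$R=(L+\rho)^{-1},\qquad \tilde R=(H_K\oplus H+\rho)^{-1},\qquad \mu=(\Lambda+\rho)^{-1}.$$
Let $W_0:L^2\to X$ be the adjoint of the inclusion $X\to L^2$. Each resolvent sends $f$ to the Riesz representative of $(f,\cdot)_{L^2}$ in its form domain. Therefore
$$W_0f=\varsigma(\tilde R-R)f,\qquad\beta W_0f=-\varsigma\beta Rf.\tag{2.3}$$
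Since $R$ maps into $H^2_{\rm loc}$, the operator $W_0$ is compact.

Let $\Pi$ be the $L^2$-projection onto the finite-dimensional space $\mathcal N=\ker(H_K-\Lambda)$. Define $Wf=(W_0f,\Pi f)\in X\oplus\mathcal N$. Then
$$R':=R+\varsigma W^*W=\big((H_K+\rho)^{-1}+\varsigma\Pi\big)\oplus(H+\rho)^{-1}.\tag{2.4}$$
The first summand is compact and does not have the eigenvalue $\mu$.

Let $G=W|_{\mathcal L_q}$. For $f\in\mathcal L_q$,
$$\|Gf\|^2=\mu^2\langle M\beta f,\beta f\rangle+\|\Pi f\|^2\asymp\|f\|^2_{H^1(K^\circ)}.\tag{2.5}$$
To see the equivalence, note that solutions $f\in H^1(K^\circ)$ of $Lf=\Lambda f$ satisfy
$$\|\beta f\|_Y\le C\|f\|_{H^1}\le C'\big(\|\beta f\|_Y+\|f\|_{L^2(K)}\big).$$
The map $(\beta,\Pi)$ is injective on such solutions. Rellich's theorem therefore allows us to replace $\|f\|_{L^2(K)}$ by $\|\Pi f\|$.

For small $t>0$, consider the Birman–Schwinger operator
$$S(t)=I-\varsigma W(\mu+\varsigma t-R)^{-1}W^*=Z(t)-GG^*/t,$$
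where
$$Z(t)=I-\varsigma W(\mu+\varsigma t-R)^{-1}(I-P)W^*$$
is analytic near $t=0$. We have $\dim\ker S(t)=\dim\ker(R'-\mu-\varsigma t)$. The derivative $S'(t)=W(\mu+\varsigma t-R)^{-2}W^*$ is positive definite on $\ker S(t)$. So, as $t$ decreases, $n_-(S(t))$ increases by the multiplicity of each eigenvalue of $R'$ that is passed.

The cluster gives eigenvalues $\mu+\varsigma t_j$ of $R'$, with $t_j\sim\mu^2\delta_j$. By (2.4), there is an integer $\kappa_0$ such that
$$\#\{j:t_j>t\}=n_-(S(t))-\kappa_0\qquad\text{for all small }t>0.\tag{2.6}$$
Let $s_0\ge s_1\ge\cdots$ be the eigenvalues of $G^*G$. From now on, $p$ and $p_0$ denote the negative index and nullity of the compression of $Z(0)$ to $\ker G^*$. Lemma 3 and (2.6) give
$$(1-o(1))\,s_{j+\kappa_0-p-1}\le\mu^2\delta_j\le(1+o(1))\,s_{j+\kappa_0-p-1-p_0}.\tag{2.7}$$

## 3. Proof of Theorem 1(a)

We prove that $s_n\sim\mu^2\varepsilon_{n-q}$ and that $p_0\le r$. Then (2.7) gives (a), with
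$$\kappa=\kappa_0-p-q-1.\tag{3.1}$$

Translate $K$ so that $c_0=0$. Put $a=\bar\partial+z/2$ and $a^*=-\partial+\bar z/2$. Then
$$[a,a^*]=1,\qquad L=4a^*a+2,\qquad \nu\cdot\nabla_{\mathbf A}=\bar\nu a-\nu a^*.$$
It follows that, for holomorphic $F$,
$$\beta E_qF=(q!)^{-1/2}e^{-|z|^2/2}\,\mathcal B(F|_\Gamma).\tag{3.2}$$

Let $\mathcal A$ be the space of holomorphic functions in $H^{q+1}(K^\circ)$. Polynomials are dense in $\mathcal A$, and its norm is equivalent to $\|F\|_{H^{q+1/2}(\Gamma)}$. It is also equivalent to $\|E_qF\|_{H^1(K^\circ)}$. Indeed, $(\partial-\bar z)^qF$ equals $F^{(q)}$ plus terms with fewer derivatives, and $E_q$ is injective by (2.1).

By (2.5), $GE_q$ thus extends to an isomorphism $\hat G:\mathcal A\to(\ker G^*)^\perp$. Put $Q[F]=\mu^{-2}\|\hat GF\|^2$. The eigenvalues of the form $Q$ on $\mathcal F$ are $\mu^{-2}s_n$.

### 3.1. A model form

We use weighted Faber coefficients, as in Szegő's theory of polynomials orthogonal on a curve.

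The logarithm of $e^{\sigma^2-|\psi|^2}|\psi'|^{-2q}$ has mean zero on $|w|=c$. So there is a zero-free holomorphic function $g$ on $\{|w|>c\}\cup\{\infty\}$, smooth up to the circle, with
$$g(\infty)=1,\qquad|g|^2=e^{\sigma^2-|\psi|^2}|\psi'|^{-2q}\quad\text{on }|w|=c.$$
Let $c^n\ell_n(F)$ be the $n$-th Fourier coefficient of $\theta\mapsto(g\cdot F\circ\psi)(ce^{i\theta})$. Define
$$Q_0[F]=\sum_{n\ge0}\omega_n|\ell_n(F)|^2,\qquad\omega_n=\frac{4\pi}{q!}e^{-\sigma^2}(n+1)^{2q+1}c^{2n-2q}.$$

**Lemma 5.** The form $Q-Q_0$ is compact on $\mathcal A$, and $Q_0^{1/2}$ is an equivalent norm on $\mathcal A$.

*Proof.* By (2.5) and (3.2), $Q$ is, up to finite rank, the form in $L^2(ds)$ of a pseudodifferential operator with principal symbol $\frac2{q!}e^{-|z|^2}|\xi|^{2q+1}$. Since $ds=c|\psi'|d\theta$, the corresponding symbol in $L^2(d\theta)$ is
$$\frac2{q!}e^{-\sigma^2}c^{-2q}|g|^2|\xi|^{2q+1}.$$
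Lower-order terms give compact forms on $H^{q+1/2}$. By Parseval's identity, it remains to show that the negative-frequency part of $g\cdot F\circ\psi$ depends compactly on $F\in\mathcal A$.

The Cauchy projection of $\Gamma$ fixes $F$. Pulled back to the circle, it differs from the projection onto nonnegative frequencies by an operator with the smooth kernel
$$\frac1{2\pi i}\Big(\frac{\psi'(w)}{\psi(w)-\psi(w')}-\frac1{w-w'}\Big).$$
The commutator of $g$ with the latter projection is also smoothing. This proves compactness.

If $Q_0[F]=0$, then $F|_\Gamma$ extends holomorphically to $\Omega$ and vanishes at infinity. So $F=0$ by Liouville's theorem. A nonnegative form that is coercive modulo a compact form, and has trivial kernel, is coercive. ∎

### 3.2. Eigenvalues of the model

Identify $\mathcal F$ with $\ell^2$ through the orthonormal basis $z^m/\sqrt{\pi m!}$. Then $Q_0[F]=\|DUF\|^2$, where
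$$(UF)_n=\sqrt{\pi n!}\,\ell_n(F),\qquad D=\operatorname{diag}(D_n),\qquad D_n^2=\frac{\omega_n}{\pi n!}\sim\varepsilon_{n-q}.$$
The matrix $U$ is upper triangular. For $m=n+l>0$, the substitution $w=\sqrt m\,\zeta$ gives
$$U_{n,m}=\Big(\frac{n!\,m^l}{m!}\Big)^{1/2}[\zeta^{-l}]\left\{g(\sqrt m\zeta)\Big(\frac{\psi(\sqrt m\zeta)}{\sqrt m\zeta}\Big)^m\right\},$$
where $[\zeta^{-l}]$ denotes the Laurent coefficient.

Since $c_0=0$, the function in braces tends to $e^{c_1/\zeta^2}$ uniformly on $|\zeta|\ge1/4$. The factor $n!m^l/m!$ is at most $e^l$, and it tends to $1$ for fixed $l$. Hence $|U_{n,n+l}|\le C2^{-l}$, and each diagonal of $U$ converges. It follows that
$$U=e^{c_1\mathsf S^2}+\text{compact},\qquad\text{where }(\mathsf Sy)_n=y_{n+1}.\tag{3.3}$$
So $U$ is Fredholm of index zero. It is injective by Lemma 5, and hence invertible.

For $y\in\ell^2$ put $\hat y(\zeta)=\sum y_k\zeta^k$. On the unit circle, $|e^{-c_1\bar\zeta^2}|=|e^{-\bar c_1\zeta^2}|$. Therefore (3.3) gives, uniformly for $y$ supported in $[n,\infty)$ as $n\to\infty$,
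$$\|U^{-1}y\|=\|e^{-\bar c_1\zeta^2}\hat y\|_{L^2(d\theta/2\pi)}+o(1)\|y\|.\tag{3.4}$$
We apply the min–max principle to $\|Dy\|^2/\|U^{-1}y\|^2$, using $D_{n+1}/D_n\to0$.

*Upper bound.* Let $y$ be supported in $[n,\infty)$; this is a subspace of codimension $n$. Then $\|Dy\|\le D_n(|y_n|+o(1)\|y\|)$. The coefficient of $\zeta^n$ in $e^{-\bar c_1\zeta^2}\hat y$ is $y_n$. So (3.4) gives $\|Dy\|\le(1+o(1))D_n\|U^{-1}y\|$.

*Lower bound.* Define $y^*$ by $\widehat{y^*}=\zeta^ne^{\bar c_1\zeta^2}$. Then $y^*_n=1$, and $\|U^{-1}y^*\|\to1$ by (3.4). Consider the $(n+1)$-dimensional space of vectors $y=y'+\gamma y^*$, with $y'$ supported in $[0,n-1]$. For large $n$ we have $\|Dy\|^2\ge D_{n-1}^2\|y'\|^2+D_n^2|\gamma|^2$. Hence
$$\|U^{-1}y\|\le C\|y'\|+(1+o(1))|\gamma|\le(1+o(1))\|Dy\|/D_n .$$

So the eigenvalue of $Q_0$ with index $n$, counted from zero, is $(1+o(1))D_n^2$. Lemma 4, applied to the embedding $\mathcal F\to\mathcal A$, now gives $s_n\sim\mu^2\varepsilon_{n-q}$.

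### 3.3. The nullity

**Lemma 6.** If $u\in H^1_{\mathbf A}(\Omega)$ and $Lu=\Lambda u$ in $\Omega$, then $u=E_qF_+$ with $F_+$ holomorphic in $\Omega$. The function $e^{-|z|^2/2}F_+$ is square integrable near infinity. Moreover, $F_+$ has a distributional boundary value for which (3.2) holds.

*Proof.* Interior elliptic estimates are uniform under magnetic translations, so every $a^ku$ is square integrable near infinity. From $a^*au=qu$ we get $a^*(a^{q+1}u)=0$. Thus $a^{q+1}u=e^{|z|^2/2}\bar h$ with $h$ holomorphic. Square integrability forces all Laurent coefficients of $h$ at infinity to vanish. Since $\Omega$ is connected, $a^{q+1}u=0$.

So $e^{|z|^2/2}a^qu$ is holomorphic. The identity $(a^*)^qa^qu=q!\,u$ gives the representation.

By interior estimates, $F_+$ grows at most like a power of $\operatorname{dist}(z,\Gamma)^{-1}$ near $\Gamma$. Hence the restrictions of $F_+$ and its derivatives to parallel curves converge as distributions. By Green's formula, the Cauchy data of $u$ on these curves converge weakly to those on $\Gamma$. Passing to the limit gives (3.2). ∎

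Let $x=(x_0,x_1)\in X\oplus\mathcal N$ lie in the kernel of the compression of $Z(0)$. This means that $PW^*x=0$ and $Z(0)x=\hat GF_-$ for a unique $F_-\in\mathcal A$. Put $u=\varsigma(\mu-R)^{-1}(I-P)W^*x$. Then
$$\mu u=Ru+\varsigma(x_0+x_1),\qquad x-Wu=\hat GF_- .\tag{3.5}$$
The first identity shows that $u\in H^1_{\mathbf A}(\Omega)$ and $Lu=\Lambda u$ in $\Omega$. So $u=E_qF_+$ there. By (2.3) and (3.5),
$$\mu\beta_+u=\varsigma\beta(x_0-W_0u)=-\mu\beta_-E_qF_- .$$
By (3.2), the distribution $F_++F_-$ on $\Gamma$ is annihilated by $\mathcal B$, and it is therefore smooth.

We claim that the linear map $x\mapsto F_++F_-\in\ker\mathcal B$ is injective. If the sum vanishes, then $F_+$ and $-F_-$ glue to an entire function $F\in\mathcal F$. Put $v=u-E_qF$. By (3.5), $x=Wv$ and $(\mu-R)v=\varsigma W^*Wv$, that is, $R'v=\mu v$. But $v$ vanishes in $\Omega$. So $v=0$ by (2.4), and $x=0$.

Hence $p_0\le r$, and Theorem 1(a) is proved. ∎

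## 4. Proof of Theorem 1(b)

For the lowest Dirichlet cluster, $\mathcal B=I$. In the other cases, let $m\ge1$ be the order of $\mathcal B$. Put $\mathcal B_b=\mathcal B$ for the Dirichlet condition and $\mathcal B_b=\bar\nu\mathcal B$ for the Neumann condition. Then $\mathcal B_b=\partial_\Gamma^m+O(b)$, with leading coefficient independent of $b$.

The monodromy matrix of $\mathcal B_b$ is entire in $b$, and resonance means that it has the eigenvalue $1$. So it suffices to show that $\mathcal B_b$ is injective for small $b\neq0$.

The kernel of $\partial_\Gamma^m:H^m\to L^2$ is spanned by $1,z,\dots,z^{m-1}$. Its range is $\{h:\oint hz^kdz=0,\ 0\le k<m\}$. For $0\le l<m$, write $\mathcal B_bz^l=b^{e_l}(h_l+O(b))$. For $y$ in a fixed closed complement of the kernel, the operators
$$(y,\gamma)\mapsto\mathcal B_b\Big(y+\sum_l\gamma_lb^{-e_l}z^l\Big)$$
converge in norm, as $b\to0$, to $(y,\gamma)\mapsto\partial_\Gamma^my+\sum\gamma_lh_l$. It therefore suffices to show that the matrix $\big(\oint h_lz^kdz\big)_{k,l<m}$ is invertible.

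*Dirichlet case ($m=q$).* Here $h_l$ is a nonzero multiple of $\bar z^{q-l}$, and
$$\oint\bar z^{q-l}z^kdz=2i(q-l)\int_K\bar z^{q-1-l}z^k.$$
After permuting and rescaling columns, this is the Gram matrix of $1,\dots,z^{q-1}$ in $L^2(K)$.

*Neumann case ($m=q+1$).* On $\Gamma$ we have $\bar\nu^2dz=-d\bar z$. So for $l<q$ the form $h_l\,dz$ is a nonzero multiple of $\bar z^{q-1-l}d\bar z$, while
$$h_q\,dz=q!\big(qz\,d\bar z-(q+1)\bar z\,dz\big).$$
In the row $k=0$, the only nonzero entry is $\oint h_q\,dz=-2i\,q!(2q+1)|K|$. The complementary minor is again a Gram matrix up to permutation and scaling, because
$$\oint z^k\bar z^{q-1-l}d\bar z=-2ik\int_Kz^{k-1}\bar z^{q-1-l}.\qquad∎$$

## 5. Proof of Theorem 1(c)

Now $\mathcal B=-i\,d/ds-\nu\bar z-\tau$. Its local solutions are the multiples of $\exp\int(\bar z\,dz+i\tau\,ds)$, whose monodromy is $e^{2\pi i\Phi}$. So $r=1$ if $\Phi\in\mathbb Z$, and $r=0$ otherwise. It remains to compute $\kappa$. A related index count for interior problems appears in [FFGKS].

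Let $\mathfrak h=\mathfrak h_K\oplus\mathfrak h_\Omega$ be the form of $H_K\oplus H-\Lambda_0$. Let $\mathfrak t$ be the form on $H^{1/2}(\Gamma)$ of $-i\,d/ds-A_\Gamma-\tau$, where $A_\Gamma$ is the tangential component of $\mathbf A$. Integration by parts gives
$$\mathfrak h_K[v]=4\|av\|^2_{L^2(K)}+\mathfrak t[v_-],\qquad\mathfrak h_\Omega[v]=4\|av\|^2_{L^2(\Omega)}-\mathfrak t[v_+].\tag{5.1}$$
Identify $\mathcal H=E_0\mathcal A=\{v\in H^1(K^\circ):av=0\}$ with its space of traces. Let $\mathcal H'$ be its $\mathfrak t$-orthogonal complement in $H^{1/2}(\Gamma)$.

**Step 1: reduction to generic $\tau$.** We may assume that $\Phi\notin\mathbb Z$, that $\mathcal N=0$, and that $\mathfrak t$ is nondegenerate on $\mathcal H$.

Indeed, these conditions hold for $\tau+\eta$ for all but countably many constants $\eta$. The reason is that null vectors of either form have nonzero traces, and traces belonging to different $\eta$ are orthogonal in $L^2(\Gamma)$. By min–max, $\delta_j$ is nonincreasing in $\tau$, while $\varepsilon_k$ does not depend on $\tau$. So the generic statement, applied to small positive and negative $\eta$, gives (c) in general, including the case $\Phi\in\mathbb Z$.

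Under these assumptions $H^{1/2}(\Gamma)=\mathcal H\dotplus\mathcal H'$, because $\mathfrak t$ is coercive on $\mathcal H$ modulo a compact form. Also, $S(t)$ is defined for all $t>0$ and is positive for large $t$. Hence $n_-(S(t))$ counts all eigenvalues of $R'$ above $\mu+t$, and $\kappa_0=n_-(\mathfrak h_K)$.

**Step 2: a formula for $p$.** We use the following fact twice. If minimizing a Hermitian form over the fibres of a linear surjection gives a finite Hermitian form, then the two forms have the same negative index. To prove it, project negative subspaces in one direction, and lift a basis almost optimally in the other.

Let $X_0=\ker G^*=\{x\in X:Px=0\}$. For $w\in\mathcal Q$ and $x\in X_0$,
$$\mathfrak h[w+x]=\mathfrak h[w]-2\mu^{-1}\operatorname{Re}(w,x)_{L^2}+\|x\|_X^2-\mu^{-1}\|x\|_{L^2}^2 .$$
The minimum over $w$ is $\langle Z(0)x,x\rangle_X$, because $(\mu-R)^{-1}=\mu^{-1}+\mu^{-2}(L-\Lambda_0)^{-1}$ on $\ker P$. So $p$ is the negative index of $\mathfrak h$ on $\mathcal Q\oplus X_0$.

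This space is the $\mathfrak h$-orthogonal complement of $\mathcal L_0$ in $\tilde{\mathcal Q}$. By (5.1), it equals $\{v:v_--v_+\in\mathcal H'\}$.

Laurent polynomials centred at a point of $K^\circ$ are dense in $H^{1/2}(\Gamma)$. Multiplying them by $e^{-|z|^2/2}$ shows that, for any prescribed trace $v_+=\phi$, the infimum of $\|av\|_{L^2(\Omega)}$ is zero. Therefore $p$ is the negative index of $\mathfrak h_K[v]-\mathfrak t[\phi]$ on the pairs $(v,\phi)\in H^1(K^\circ)\times H^{1/2}(\Gamma)$ with $v_--\phi\in\mathcal H'$.

Such pairs have the unique form $v=h+v'$, $\phi=h+\phi'$, with $h\in\mathcal H$ and $v'_-,\phi'\in\mathcal H'$. By (5.1),
$$\mathfrak h_K[v]=\mathfrak t[h]+\mathfrak h_K[v'],\qquad \mathfrak t[\phi]=\mathfrak t[h]+\mathfrak t[\phi'].$$
The terms $\mathfrak t[h]$ cancel in the difference, and we obtain
$$p=\kappa_0-n_-(\mathfrak t|_{\mathcal H})+n_+(\mathfrak t|_{\mathcal H'}).\tag{5.2}$$

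**Step 3: the relative index.** Parametrize $\Gamma$ by a Riemann map of the unit disc onto $K^\circ$. On $\Gamma$, write $e^{-|z|^2/2}$ as $e^{i\chi}$ times an outer function, with $\chi$ smooth, real and periodic. After removing the factor $e^{i\chi}$, the space $\mathcal H$ consists of the functions with frequencies $\ge0$. The form $\mathfrak t$ becomes that of $-i\,d/d\theta-\alpha(\theta)$, where $\alpha$ is real with mean $\Phi$.

Fix an integer $k>\max|\alpha|$, and let $\mathcal H_k$ consist of the functions with frequencies $\ge k$. The form $\mathfrak t$ is coercive on $\mathcal H_k$. Its $\mathfrak t$-orthogonal complement $\mathcal H_k'$ is the $\mathfrak t$-orthogonal sum of $\mathcal H'$ and a nondegenerate $k$-dimensional subspace of $\mathcal H$. That subspace has negative index $n_-(\mathfrak t|_{\mathcal H})$. Hence
$$n_+(\mathfrak t|_{\mathcal H_k'})=k-n_-(\mathfrak t|_{\mathcal H})+n_+(\mathfrak t|_{\mathcal H'}).\tag{5.3}$$

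Deform $\alpha$ linearly to the constant $\Phi$. The operator stays invertible, since $\Phi\notin\mathbb Z$, and it stays coercive on $\mathcal H_k$. So its Schur complement on frequencies $<k$ is invertible and varies continuously. This Schur complement represents $\mathfrak t|_{\mathcal H_k'}$. The left side of (5.3) is therefore constant along the deformation, and equals
$$\#\{m\in\mathbb Z:\Phi<m<k\}=k-1-\lfloor\Phi\rfloor.$$
Now (5.2), (5.3) and (3.1) give $\kappa=\kappa_0-p-1=\lfloor\Phi\rfloor$. ∎

## 6. Proof of Theorem 1(d)

For small $\eta>0$, the function
$$\Psi(\zeta)=\zeta+\frac{\eta}{\zeta(\zeta-\varrho)}$$
is univalent in a neighbourhood of $\{|\zeta|\ge1\}$. Take $B=2$ and $\psi(w)=c\Psi(w/c)$, with $c$ chosen so that $\Phi=|K|/\pi$ is an integer. Note that $c_0=c_1=0$.

The kernel of $\mathcal B$ is spanned by
$$g_0=\exp\int\bar z\,dz=\exp\Big(c^2\int\Psi(1/\zeta)\Psi'(\zeta)\,d\zeta\Big).$$
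The only singularity of $g_0$ in $1\le|\zeta|<\infty$ is at $1/\varrho$. There it equals $(1-\varrho\zeta)^{-\omega}$ times a zero-free holomorphic function, with $\omega=c^2\eta\varrho^{-3}\Psi'(1/\varrho)>0$.

Split $g_0=F_++F_-$ on $\Gamma$, where $F_-\in\mathcal A$, and $F_+$ is holomorphic in $\Omega$ and vanishes at infinity. Then $\ell_n(F_+)=0$ for $n\ge0$. Darboux's theorem on coefficient asymptotics gives
$$c^n\ell_n(F_-)\sim Cn^{\omega-1}\varrho^n,\qquad C\ne0.\tag{6.1}$$

Let $u=E_0F_+$ in $\Omega$ and $u=-E_0F_-$ in $K$. Then $\beta_+u=\beta_-u$. So $x_0=(\mu-R)u$ lies in $X$, and $Px_0=0$. Also $x_0\ne0$, since $u$ jumps across $\Gamma$. For $x=(x_0,0)$, formula (2.3) gives $x-Wu=\hat GF_-$. Hence
$$Z(0)x=\hat G(F_-+F_1),\qquad\text{where }F_1\in\mathcal F,\quad E_0F_1=Pu.$$

Let $Z_{00}(t)$ be the compression of $Z(t)$ to $\ker G^*$. Since $p_0\le1$, the vector $x$ spans $\ker Z_{00}(0)$. Moreover, $\gamma:=\langle Z'(0)x,x\rangle=\|(I-P)u\|^2>0$. Therefore $Z_{00}(t)^{-1}-(\gamma t)^{-1}xx^*$ is analytic at $0$.

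The Schur complement of $Z_{00}(t)$ in $S(t)$ thus has the form
$$\hat Z(t)-t^{-1}\big(GG^*+(\hat GF_*)(\hat GF_*)^*\big),\qquad F_*=\gamma^{-1/2}(F_-+F_1),$$
with $\hat Z$ analytic and $\hat Z(0)-I$ compact. The index $n_-(Z_{00}(t))$ is constant for small $t>0$. By (2.6) and Lemma 3, the $\delta_j$ are asymptotic, up to a fixed index shift, to the eigenvalues of the form $(F,\xi)\mapsto Q[F+\xi F_*]$ on $\mathcal F\oplus\mathbb C$.

By Lemma 4 we may replace $Q$ by $Q_0$. The nonzero eigenvalues then become those of $DUU^*D+yy^*$, where $y_n=\sqrt{\omega_n}\,\ell_n(F_*)$. Since $c_1=0$, (3.3) shows that $UU^*-I$ is compact. Lemma 4, applied to $v\mapsto(Dv,\langle v,y\rangle)$, lets us replace the operator by $D^2+yy^*$.

The function $F_1$ contributes only $O(D_n)$ to $y_n$. So (6.1) gives $|y_{n+1}/y_n|\to\varrho$. The small eigenvalues of $D^2+yy^*$ are the zeros of
$$f(t)=1+\sum_m\frac{|y_m|^2}{D_m^2-t},$$
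and there is one in each interval $(D_{n+1}^2,D_n^2)$. For fixed $\theta\in(0,1)$,
$$\frac{D_n^2}{|y_n|^2}f(\theta D_n^2)\to\frac1{1-\theta}-\frac{\varrho^2}{\theta(1-\varrho^2)}.$$
The limit changes sign at $\theta=\varrho^2$. Hence $\delta_j\sim\varrho^2\varepsilon_{j+\kappa'}$ for some integer $\kappa'$. The two-sided bound from (a) and (c) forces $\kappa'=\Phi-1$. ∎

## 7. Proof of Theorem 2

### 7.1. Preliminaries

Translate so that $0\in K^\circ$. Let $\mathcal P_k$ be the space of polynomials of degree at most $k$. Let $\mathcal V_k$ be the space of homogeneous polynomials of degree $k$, and put $h_k=\dim\mathcal V_k\sim k^{d-1}/(d-1)!$.

Order the monomials by degree and then lexicographically. Let $M_\alpha(K)$ be the distance in $C(K)$ from $z^\alpha$ to the span of the preceding monomials. Zaharjuta's theorem [Z] states that
$$\operatorname{td}(K)=\lim_{k\to\infty}\Big(\prod_{|\alpha|=k}M_\alpha(K)\Big)^{1/(kh_k)}.\tag{7.1}$$

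Write $\|F\|_K$ for the unweighted $L^2(K)$ norm, and let $T_K$ be the operator of the form $\|F\|_K^2$ on $\mathcal F$. Let $K_\eta$ be the set where the signed distance to $\Gamma$, negative inside $K$, is at most $\eta$. For polynomials $F$ and small $\eta>0$,
$$\sup_{K_\eta}|F|\le e^{C\sqrt\eta\,\deg F}\sup_{K_{-\eta}}|F|,\qquad\sup_{K_{-\eta}}|F|\le C_\eta\|F\|_K.\tag{7.2}$$
The first bound is the Bernstein–Walsh inequality for an interval, applied on each normal line to $\Gamma$. The second is the mean value inequality.

By (7.2), $c(K_{\pm\eta})\to c(K)$ as $\eta\to0$. Also, (7.1) remains true if the distances are taken in $L^2(K)$.

**Proposition 7.** If $\lambda=e^{o(n)}/n!$ as the integer $n$ tends to infinity, then
$$n(\lambda;T_K)=\frac{n^d}{d!}\Big(1+\frac{2d\log c(K)+o(1)}{\log n}\Big).\tag{7.3}$$

Eigenvalues of a given size can come from about $n/\log n$ different degrees. The main step of the proof is to decouple these degrees.

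### 7.2. Proof of Proposition 7

For a ball, $T_{t\mathbb B}$ acts on $\mathcal V_k$ as the scalar $t^{2k+2d}/(k+d)!$. Compare $K$ with an inner and an outer ball. This gives $\gamma>0$ such that, for $F=\sum F_k$ with $F_k\in\mathcal V_k$,
$$\sum_k\frac{e^{-\gamma(k+1)}}{k!}\|F_k\|^2\le\|F\|_K^2\le\sum_k\frac{e^{\gamma(k+1)}}{k!}\|F_k\|^2.\tag{7.4}$$

Put $n_\pm=n\pm\lceil(\gamma+2)n/\log n\rceil$ and $w=n_+-n_-$. Call $[n_-,n_+]$ the *window*. Uniformly for $k$ in the window,
$$\log(k!\lambda)=(k-n)\log n+o(n).\tag{7.5}$$
Let $\mathcal P_-=\mathcal P_{n_--1}$ and $\mathcal W=\bigoplus_{k=n_-}^{n_+}\mathcal V_k$. Using distances in $L^2(K)$, define
$$[F]=\operatorname{dist}(F,\mathcal P_-)\quad(F\in\mathcal W),\qquad|F|_k=\operatorname{dist}(F,\mathcal P_{k-1})\quad(F\in\mathcal V_k).$$

**Step 1: restriction to the window.** Let $n_{\mathcal W}(\lambda)$ count the eigenvalues above $\lambda$ of the form $[\cdot]^2$ on $\mathcal W$, relative to the Fock norm. We claim that, for large $n$,
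$$n_{\mathcal W}(3\lambda)\le n(\lambda;T_K)-\dim\mathcal P_-\le n_{\mathcal W}(\lambda/2).\tag{7.6}$$

For the first inequality, let $F$ range over the spectral subspace of $[\cdot]^2$ above $3\lambda$, and let $F'\in\mathcal P_-$. Then $\|F+F'\|_K^2\ge3\lambda\|F\|^2$. By (7.4) and (7.5), also $\|F+F'\|_K^2\ge3\lambda\|F'\|^2$. Averaging the two bounds and using min–max proves the inequality.

For the second, let $F$ range over the spectral subspace at or below $\lambda/2$. Let $\tilde F\in F+\mathcal P_-$ attain $[F]$; it depends linearly on $F$. For $F''$ orthogonal to $\mathcal P_{n_+}$ in $\mathcal F$, (7.4) and (7.5) give $\|F''\|_K^2\le\frac\lambda2\|F''\|^2$. Hence
$$\|\tilde F+F''\|_K^2\le\lambda\big(\|F\|^2+\|F''\|^2\big)\le\lambda\|\tilde F+F''\|^2.$$
These functions form a subspace of codimension $\dim\mathcal P_-+n_{\mathcal W}(\lambda/2)$. This proves (7.6).

**Step 2: decoupling the degrees.** We claim that, uniformly for $F=\sum F_k\in\mathcal W$,
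$$[F]^2=e^{o(n)}\sum_k|F_k|_k^2.\tag{7.7}$$
Let $\mathcal E=\sum z_i\partial_i$ be the Euler operator. For $k$ in the window, put
$$\pi_k=\prod_{n_-\le l\le n_+,\ l\ne k}\frac{\mathcal E-l}{k-l}.$$
This operator preserves $\mathcal P_-$, and on $\mathcal W$ it is the projection onto $\mathcal V_k$.

Fix $\eta>0$, and pass from $K_\eta$ to $K$ in $w$ steps of size $\eta/w$. By Cauchy's inequality, applying one factor $\mathcal E-l$ at each step multiplies the supremum norm by at most $n_++Cw/\eta$. This is at most $3n$ for large $n$. The product of the denominators has modulus at least $w!/2^w$. So
$$\sup_K|\pi_kF|\le(6en/w)^w\sup_{K_\eta}|F|.$$
Since $w=o(n)$, the factor is $e^{o(n)}$. As $\eta$ is arbitrary, (7.2) shows that $\pi_k$ has norm at most $e^{o(n)}$ on $(\mathcal P_{n_+},\|\cdot\|_K)$, uniformly in $k$.

Apply $\pi_k$ to the minimizers defining $[F]$ and $|F_k|_k$. This gives
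$$|F_k|_k\le[F_k]\le e^{o(n)}[F],\qquad[F_k]\le e^{o(n)}|F_k|_k.$$
Together with the triangle inequality, these bounds prove (7.7).

**Step 3: a single degree.** Let $a_{k,1}\le\dots\le a_{k,h_k}$ be the eigenvalues of the form $k!\,|\cdot|_k^2$ on $\mathcal V_k$, relative to the Fock norm. By (7.4), $|\log a_{k,i}|\le\gamma(k+1)$.

By Gram–Schmidt, the determinant of $|\cdot|_k^2$ in the monomial basis is the product of the squared $L^2(K)$-distances from each $z^\alpha$, $|\alpha|=k$, to the span of its predecessors. Divide by the same determinant for $\mathbb B$, for which $a_{k,i}=k!/(k+d)!$. The $L^2$ version of (7.1) gives
$$\frac1{kh_k}\sum_i\log a_{k,i}\to2\log c(K).\tag{7.8}$$

For $F\in\mathcal V_k$ we have $|z_1^lF|_{k+l}\le C^l|F|_k$ and $\|z_1^lF\|^2\ge l!\,\|F\|^2$. By min–max,
$$a_{k+l,i}\le C^{2l}\binom{k+l}{l}a_{k,i}\qquad(i\le h_k).$$
Within the window this factor is $e^{o(n)}$. So, uniformly for $k$ in the window and $i\le h_{n_-}$,
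$$\log a_{n_+,i}-o(n)\le\log a_{k,i}\le\log a_{n_-,i}+o(n).\tag{7.9}$$

**Step 4: counting.** Let $\Sigma(\lambda)$ be the number of pairs $(k,i)$ with $k$ in the window and $a_{k,i}>k!\lambda$. Since $h_{n_\pm}\sim h_n$, the pairs with $i>h_{n_-}$ contribute $o(n^d/\log n)$.

Fix $i\le h_{n_-}$. By (7.5) and (7.9), the number of admissible $k$ lies between
$$n-n_-+\frac{\log a_{n_+,i}-o(n)}{\log n}\qquad\text{and}\qquad n-n_-+\frac{\log a_{n_-,i}+o(n)}{\log n}.$$
Both thresholds lie inside the window because $|\log a_{k,i}|\le\gamma(k+1)$. Summing over $i$ and using (7.8) gives
$$\Sigma(\lambda)=h_{n_-}(n-n_-)+\frac{nh_n}{\log n}\big(2\log c(K)+o(1)\big).$$
We also have
$$\dim\mathcal P_-+h_{n_-}(n-n_-)=\frac{n^d}{d!}+o\Big(\frac{n^d}{\log n}\Big),\qquad nh_n\sim d\,\frac{n^d}{d!}.$$
So $\dim\mathcal P_-+\Sigma(\lambda)$ equals the right side of (7.3), for every sequence $\lambda=e^{o(n)}/n!$. By (7.6) and (7.7), $n(\lambda;T_K)$ lies between two quantities of this form. ∎

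### 7.3. Conclusion

Let $f=\sum E_\alpha F_\alpha\in\mathcal L_q$. Formula (2.1), interior elliptic estimates and Cauchy's inequality give
$$C_\eta^{-1}\sum_\alpha\|F_\alpha\|^2_{K_{-\eta}}\le\|f\|^2_{H^1(K^\circ)}\le C_\eta\sum_\alpha\|F_\alpha\|^2_{K_\eta}.$$
Combine this with (2.5) and (2.7), enlarging $C_\eta$ if necessary. For small $\lambda$ we obtain
$$m_q\,n(C_\eta\lambda;T_{K_{-\eta}})-C\le N(\lambda)\le m_q\,n(\lambda/C_\eta;T_{K_\eta})+C.$$
Apply Proposition 7 to $K_{\pm\eta}$, and then let $\eta\to0$. Whenever $\lambda=e^{o(n)}/n!$, this gives
$$N(\lambda)=m_q\frac{n^d}{d!}\Big(1+\frac{2d\log c(K)+o(1)}{\log n}\Big).\tag{7.10}$$

Given $\lambda$, choose $n$ with $n!\le1/\lambda<(n+1)!$. Stirling's formula gives
$$n=\frac\ell{\log\ell}\Big(1+\frac{\log\log\ell+1+o(1)}{\log\ell}\Big).$$
Substituting this into (7.10) proves the first formula of Theorem 2 for $b=1$.

For the second formula, take $\lambda=\delta_j$. Since $N(\delta_j)<j\le N(\delta_j/2)$, (7.10) gives
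$$n_j=n+\frac{(2\log c(K)+o(1))\,n}{\log n}.$$
Hence
$$\log\delta_j=-n\log n+n+o(n)=-n_j\log n_j+n_j+2n_j\log c(K)+o(n_j).$$
Finally, undoing the dilation replaces $c(K)^2$ by $b\,c(K)^2$. ∎
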